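\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\w}{{\rm W}}
\newcommand{\length}{{\rm length}}
\newcommand{\FR}{{\rm FillRad}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Sweepouts by short cycles via barycentric coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 53C23; Secondary 53C20}

\begin{abstract}
Nabutovsky, Rotman and Sabourau proved that a closed Riemannian manifold of dimension $n\geq 3$ can be swept out by a continuous family of $1$-cycles, parametrized by~$S^{n-1}$, whose connected components have length at most a dimensional constant times the filling radius.
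This length is therefore bounded in terms of the volume, and also in terms of the diameter.
We give a short proof of this theorem and of its polyhedral version, with explicit constants.
The cycles come from the fibers of a single piecewise linear map, written in the barycentric coordinates of a filling.
The local complexity of the filling is controlled by averaging and rounding a cubical chain.
\end{abstract}

\maketitle

\section{Introduction}

A map from a closed $n$-pseudomanifold~$N$ to a space of dimension~$n-1$ whose fibers are graphs is called a \emph{slicing} of~$N$.
Pushing the fibers forward by a degree one map $N\to M$, one obtains a \emph{sweepout} of a closed Riemannian manifold~$M$.
A \emph{waist} of~$M$ measures the longest member of the most economical sweepout.
Different waists arise according to which parameter spaces are allowed, and according to whether one measures whole fibers or their connected components.
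We first recall some of the known estimates.

\medskip

\noindent {\bf Upper bounds.}
The total length of the cycles in a sweepout can be bounded in terms of the area and the genus for surfaces~\cite{BS}, and in terms of the volume for $3$-manifolds of positive Ricci curvature~\cite{LZ}.
Neither the area alone~\cite{BS} nor the diameter alone~\cite{Lio} suffices, already for surfaces.
Following earlier work of Sabourau~\cite{Sab}, Nabutovsky, Rotman and Sabourau~\cite{NRS} discovered that the length of the \emph{connected components} can be controlled on every closed manifold.
Their bound is in terms of the filling radius (see Definition~\ref{def:FR}), which satisfies
\begin{equation}\label{eq:FR}
\FR(M)\leq n\,\vol(M)^{1/n},\qquad \FR(M)\leq\tfrac13\,\diam(M).
\end{equation}
The first inequality is Gromov's~\cite{Gro83}, with a constant due to Nabutovsky~\cite{Nab}, and the second is Katz's~\cite{Katz}.

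\medskip

\noindent {\bf Lower bounds.}
Gromov showed that the filling radius is at most half the Urysohn width~\cite[Appendix~1]{Gro83}.
As a consequence, it is also at most half the polyhedral waist defined below; see~\cite[Proposition~6.2]{NRS}.
Thus, the bound of~\cite{NRS} is sharp up to a dimensional factor.

\medskip

The purpose of this note is to give a simpler proof of the main theorem of~\cite{NRS} in its three forms, namely Theorems~1.3, 1.6 and~1.7 there, together with the filling radius estimates behind them (Theorems~3.3, 4.7 and~4.10).
No result of~\cite{NRS} is used in the proof.
The inequalities~\eqref{eq:FR} serve only to convert filling radius bounds into volume and diameter bounds.

Throughout, $M$ is a closed connected Riemannian $n$-manifold.
The coefficient group~$G$ is~$\Z$ for orientable~$M$, and $\Z_2$ for nonorientable~$M$.
A \emph{$k$-pseudomanifold} is a finite complex which is the union of its $k$-cells, in which every $(k-1)$-cell lies in one or two $k$-cells, and any two $k$-cells are joined by a sequence of $k$-cells adjacent along facets.
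The $(k-1)$-cells lying in only one $k$-cell form its boundary.
Pseudomanifolds are oriented when $G=\Z$.

\subsection{Polyhedral waist bounds}

The first form of the theorem allows an arbitrary polyhedron of parameters.

\begin{definition}\label{def:W}
A \emph{polyhedral sweepout} of~$M$ consists of a closed $n$-pseudomanifold~$N$, a map $\varphi:N\to M$ with $\varphi_*[N]=[M]$, and a map $\theta:N\to T$ to a finite $(n-1)$-dimensional polyhedron whose fibers are subpolyhedra of dimension at most one.
Set
\[
\w(M)=\inf_{\varphi,\theta}\ \sup_{t\in T}\ \length(\varphi_{|\theta^{-1}(t)}).
\]
\end{definition}

\begin{theorem}[Nabutovsky--Rotman--Sabourau]\label{theo:A}
We have
\[
\w(M)\leq (n+1)(n+2)\,\FR(M).
\]
The same holds with $\FR(M)$ replaced by $n\,\vol(M)^{1/n}$ or by $\frac13\diam(M)$.
\end{theorem}

\subsection{Sweepouts and continuous families of cycles}

By a $1$-cycle we mean a finite collection of closed curves.
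We call a family of $1$-cycles \emph{continuous} if it is given by a fixed finite number of smooth paths, with matching endpoints, which depend continuously on the parameter in the $C^1$ topology.
Constant paths are disregarded, and on a pseudomanifold each path stays in one cell.
Such a family is continuous in all the topologies considered in~\cite{NRS}: flat, varifold and Lipschitz.

\begin{definition}\label{def:W'}
A \emph{continuous sweepout} of~$M$ consists of a closed $n$-pseudomanifold~$N$, a degree one map $\varphi:N\to M$ which is smooth on each cell, and a map $h:N\to S^{n-1}$ whose fibers form a continuous family of $1$-cycles.
We require that the image of this family under~$\varphi$ correspond to~$[M]$ under Almgren's isomorphism $\pi_{n-1}(\mathcal{Z}_1(M;G))\simeq H_n(M;G)$; see~\cite{Alm}.
Set
\begin{align*}
\w'(M)&=\inf_{\varphi,h}\ \sup_{u\in S^{n-1}}\ \max_{C\subseteq h^{-1}(u)}\length(\varphi_{|C}),\\
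\w''(M)&=\inf_{\varphi,h}\ \sup_{u\in S^{n-1}}\ \max_{C\subseteq \varphi(h^{-1}(u))}\length(C).
\end{align*}
Here $C$ runs over the connected components, taken in~$N$ for~$\w'$ and in~$M$ for~$\w''$.
Lengths are counted with multiplicity.
\end{definition}

The definitions in~\cite{NRS} also admit families which are not made of the fibers of a map.
The invariants defined there are therefore no larger than these.

\begin{theorem}[Nabutovsky--Rotman--Sabourau]\label{theo:B}
Let $C_n=2^{5n+6}\,(n+2)!$. Then
\begin{align*}
\w'(M)&\leq C_n\,\FR(M),\\
\w''(M)&\leq 3\,C_n\,\FR(M)\qquad\text{if } n\geq3.
\end{align*}
The same holds with $\FR(M)$ replaced by $n\,\vol(M)^{1/n}$ or by $\frac13\diam(M)$.
\end{theorem}

A circle is its own sweepout, and its length is six times its filling radius~\cite{Katz}.
So we assume from now on that $n\geq2$.

\subsection{Comparison with the original proof}

We keep the basic idea of~\cite{NRS}.
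Following Gromov~\cite{Gro83}, one maps the $1$-skeleton of a filling~$P$ of~$M$ to short geodesics.
One then takes for~$N$ the boundary of what remains of~$P$ after a neighborhood of this skeleton is removed.
We describe~$N$ in barycentric coordinates, using the classical join of a skeleton and its dual; see~\cite{Guth} and~\cite{BB} for other uses of it in width estimates.
Theorem~\ref{theo:A} then follows at once, with the constant announced in~\cite[Remark~3.4]{NRS}.

The substantial part of~\cite{NRS} is the passage to continuous families.
It has three steps, and we replace each of them.

\begin{enumerate}
\item In~\cite{NRS}, the pseudomanifold~$N$ is folded onto an $(n-1)$-simplex.
The fibers jump over the boundary of this simplex.
Their limits are shown to cancel in pairs by a case analysis, and are then contracted over an added collar.
We tilt the folding map by one linear term; see~\eqref{eq:h}.
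The fibers are then continuous as they stand.
This also shows that the family can be taken to consist of the fibers of a map, which is stated without proof in~\cite[Remark~4.9]{NRS}.

\item The filling must have a bounded number of cells around each point.
In~\cite{NRS}, this is deduced from triangulations of bounded complexity and from Gromov's theorem on fillings of bounded geometry~\cite[\S$5\frac57$]{Gro96}, by rebuilding all the links inductively.
We need none of these: we average translates of a cubical chain and round the result.
The idea of spreading out a chain and rounding it is borrowed from Chambers, Dotterrer, Manin and Weinberger~\cite{CDMW}, who apply it to cochains.

\item To keep the components apart in~$M$, the proof in~\cite{NRS} perturbs both the map to~$M$ and the folding map, and appeals to bounded complexity again.
We use a standard transversality count, which shows that at most three components can merge.
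\end{enumerate}

\section{Natural slicings of a barycentric subdivision}\label{sec:N}

In this section, we associate to a pseudomanifold with boundary a closed pseudomanifold and two slicings of it.
The manifold~$M$ plays no role yet.

\medskip

Let $P$ be an $(n+1)$-pseudomanifold whose cells are all regular simplices or all cubes, with edges of length one.
The cells are embedded, but two of them may share several faces.
We assume that $\partial P$ \emph{does not branch}, that is, each of its $(n-1)$-cells lies in exactly two of its $n$-cells.

Let $K$ be the barycentric subdivision of~$P$.
A vertex of~$K$ has \emph{type}~$j$ if it is the center of a $j$-cell.
Every $(n+1)$-simplex of~$K$ has one vertex of each type, so the barycentric coordinates define continuous functions
\[
t_0,\dots,t_{n+1}:P\to[0,1],\qquad t_0+\dots+t_{n+1}=1.
\]
The set $\{t_j>0\}$ is the disjoint union of the open stars of the vertices of type~$j$, and $t_{n+1}$ vanishes on~$\partial P$.

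Put $s=t_0+t_1$.
Then $\{s=1\}$ is the $1$-skeleton~$P^1$ of~$P$, and $B=\{s=0\}$ is the dual $(n-1)$-complex.
Within a simplex of~$K$, every point $x\notin P^1$ can be written as
\[
x=(1-s)\,b+s\,a,\qquad b\in B,\quad a\in P^1.
\]
The point $b=b(x)$ is unique, and so is~$a$ if $s>0$.

\begin{definition}
Let $N$ be the boundary of the region $\{s\leq\frac12\}$ of~$P$, that is,
\[
N=\{s=\tfrac12\}\cup\bigl(\partial P\cap\{s\leq\tfrac12\}\bigr).
\]
Define
\begin{align}
\rho&:N\to P^1\cup\partial P, & \rho(x)&=2x-b=(1-2s)\,b+2s\,a,\notag\\
\theta&:N\to B\times[0,\tfrac12], & \theta(x)&=(b,s),\notag\\
h&:N\to\R^{n-1}\subset S^{n-1}, & h(x)&=\Bigl(t_2+\frac{t_1}{n},\ \dots,\ t_n+\frac{t_1}{n}\Bigr).\label{eq:h}
\end{align}
\end{definition}

The $n$-cells of~$N$ are convex polytopes of two kinds.
There is a \emph{prism} $\sigma\cap\{s=\frac12\}\simeq\Delta^1\times\Delta^{n-1}$ for each $(n+1)$-simplex~$\sigma$ of~$K$, and a \emph{truncated simplex} $\tau\cap\{s\leq\frac12\}$ for each $n$-simplex~$\tau$ of~$K$ in~$\partial P$.
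Each~$\sigma$ contains at most two of these cells, since only its facet $t_{n+1}=0$ can lie in~$\partial P$.
By a \emph{segment} of~$N$ we mean a straight segment in one cell.

\begin{proposition}\label{prop:N}
The space $N$ is a closed $n$-pseudomanifold, the map~$\rho$ is smooth on each cell, and $\rho_*[N]=[\partial P]$ in $H_n(P^1\cup\partial P;G)$.
The map~$\rho$ takes each segment of~$N$ either to a path of length at most~$\frac12$ in an edge of~$P$, or to a path of length at most~$3\sqrt n$ in a cell of~$\partial P$.
\end{proposition}

\begin{proof}
A facet of a prism lies in an $n$-simplex of~$K$.
It is shared with one truncated simplex if this $n$-simplex is in~$\partial P$, and with one other prism if not.
The remaining facets of the truncated simplices are matched in pairs because $\partial P$ does not branch.
Adjacent simplices of~$K$ give adjacent prisms, and each truncated simplex is adjacent to a prism.
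So $N$ is a closed pseudomanifold, which we orient as a boundary when $G=\Z$.

The map~$\rho$ sends each prism affinely onto half an edge of~$P$.
It stretches each $\tau\cap\{s<\frac12\}$ onto $\tau\setminus P^1$ by an orientation-preserving homeomorphism.
Since $n\geq2$, this gives $\rho_*[N]=[\partial P]$.
Finally, $b$ is a projective map on each cell, with denominator $1-s\geq\frac12$.
Hence it is smooth and takes segments monotonically to segments.
Thus $\rho=2x-b$ takes a segment in~$\tau$ to a path of length at most $3\,\diam(\tau)\leq3\sqrt n$.
\end{proof}

\begin{proposition}\label{prop:theta}
The map $\theta$ takes values in the $(n-1)$-dimensional polyhedron
\[
T=\bigl(B\times\{\tfrac12\}\bigr)\cup\bigl((B\cap\partial P)\times[0,\tfrac12]\bigr).
\]
Each fiber is a point or a copy of the $1$-skeleton of a cell of~$P$, in which every edge consists of two segments of~$N$.
\end{proposition}

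\begin{proof}
The first claim follows from the definition of~$N$ and from $\dim(B\cap\partial P)=n-2$.
Let $(b,s)\in T$.
The vertices of the smallest simplex of~$K$ containing~$b$ are the centers of a chain of cells.
Let $F$ be the smallest of these cells.
A point $a\in P^1$ lies in a common simplex with~$b$ if and only if it belongs to the $1$-skeleton~$F^1$ of~$F$.
So $\theta^{-1}(b,s)=\{(1-s)\,b+s\,a\mid a\in F^1\}$.
\end{proof}

The map $h$ is needed only for Theorem~\ref{theo:B}.
The term $t_1/n$ makes its fibers transverse to all facets, and it is small enough to keep their components inside stars.

\begin{proposition}\label{prop:h}
The map $h$ has the following properties.
\begin{enumerate}
\item\label{h1} Its fibers form a continuous family of $1$-cycles, with at most one segment in each cell.
\item\label{h2} Each connected component of a fiber lies in the open star of a vertex of~$K$.
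\item\label{h3} If $\varphi:N\to M$ is smooth on each cell, then the family $\varphi(h^{-1}(u))$ corresponds to~$\varphi_*[N]$ under Almgren's isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{h1} On an $n$-cell~$Q$ of either kind, $(t_1,\dots,t_n)$ are affine coordinates, hence so are $(h,t_1)$.
Move along a line $h={\rm const}$ with $\dot t_1=n$.
Then $\dot t_2=\dots=\dot t_n=-1$, and
\[
\begin{array}{lll}
\dot t_0=-n, & \dot t_{n+1}=n-1 & \text{ on a prism,}\\[2pt]
\dot t_0=-1, & \dot s=n-1 & \text{ on a truncated simplex.}
\end{array}
\]
None of these numbers is zero.
So each inequality defining~$Q$ is a lower or an upper bound on~$t_1$ by an affine function of~$h$.
That is,
\[
Q=\{\alpha(h)\leq t_1\leq\beta(h)\}
\]
with $\alpha$ and $\beta$ continuous.
For $u\in h(Q)$, the set $Q\cap h^{-1}(u)$ is thus a segment meeting~$\partial Q$ only at its endpoints.
These endpoints depend continuously on~$u$, and they coincide when $u\in\partial h(Q)$.
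By Tietze's theorem, their common value extends to a continuous map from the rest of~$S^{n-1}$ to the convex set~$Q$.
We obtain one affine path in each cell, continuous in $u\in S^{n-1}$ and constant for $u\notin h(Q)$.

If $G=\Z$, orient each path so that the orientation of~$\R^{n-1}$ followed by that of the path gives the orientation of~$N$.
Suppose that $u$ is not in the image of an $(n-2)$-face.
Then every endpoint of a segment is interior to a facet, where the fiber leaves one cell and enters the adjacent one.
So the boundaries of the paths add up to zero for a dense set of~$u$, and by continuity for all~$u$.
The paths therefore assemble into closed curves.

\medskip

\eqref{h2} Let $u=(u_2,\dots,u_n)$.
On $h^{-1}(u)$ we have $t_j=u_j-t_1/n$ for $2\leq j\leq n$, and $0\leq t_1\leq s\leq\frac12$.
If $u_j>\frac1{2n}$ for some~$j$, then $t_j>0$ on the whole fiber.
Otherwise,
\[
t_{n+1}=1-s-(t_2+\dots+t_n)\geq\frac12-\frac{n-1}{2n}>0
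\]
on the whole fiber.
In both cases, the fiber lies in a disjoint union of open stars.

\medskip

\eqref{h3} Recall how the isomorphism is defined in~\cite{Alm}.
One divides the parameter space into small cubes and assigns to each vertex its cycle.
One extends this to a chain map which assigns to each $k$-cube, $k\geq1$, a $(k+1)$-chain of small mass.
The sum over the top-dimensional cubes is an $n$-cycle, whose class does not depend on the choices.

Take a fine grid in general position on a cube containing~$h(N)$ in its interior, and assign to a $k$-cube~$e$ the chain $\varphi_\#(h^{-1}(e))$.
This is a chain map, by the cancellation across facets seen in~\eqref{h1}.
The mass of this chain is at most a constant times the $k$-volume of~$e$.
The sum over the top-dimensional cubes is~$\varphi_\#(N)$.
\end{proof}

\begin{example}
Let $n=2$ and let $P$ be cubical, so that $h=t_2+t_1/2$.
As $u$ increases from~$0$, eight small loops appear in each cube, one for each corner.
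At $u=\frac14$ they touch and recombine into six loops, one for each face.
At $u=\frac12$, the two loops on either side of an interior face touch.
They break into four loops, which shrink to points at $u=\frac34$.
The loop of a boundary face slides onto that face instead, and shrinks to its center at $u=1$.
\end{example}

\section{Filling radius and polyhedral waist}\label{sec:W}

We apply the construction to a filling of~$M$ and obtain Theorem~\ref{theo:A}.

\begin{definition}[see \cite{Gro83}]\label{def:FR}
Embed $M$ isometrically in~$L^\infty(M)$ by $x\mapsto d(x,\cdot)$, and let $U_\nu(M)$ be its open $\nu$-neighborhood.
Then $\FR(M)$ is the infimum of those~$\nu$ for which $[M]$ vanishes in $H_n(U_\nu(M);G)$.
\end{definition}

A \emph{$\nu$-filling} of~$M$ is a pseudomanifold~$P$ as in Section~\ref{sec:N} with a continuous map $\psi:P\to U_\nu(M)$ which sends~$\partial P$ to~$M$, smoothly on each cell, so that $\psi_*[\partial P]=[M]$.

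A simplicial $\nu$-filling exists for every $\nu>\FR(M)$, by the usual realization of chains; see~\cite[pp.~108--109]{Hat}.
Indeed, the fundamental cycle of a smooth triangulation of~$M$ bounds a singular chain in~$U_\nu(M)$.
Glue the simplices of this chain along pairs of facets which cancel, subdivide twice barycentrically, and keep the component whose boundary is~$M$.

To \emph{refine} a filling means to take an iterated barycentric subdivision in the simplicial case, and to cut all cubes into equal smaller cubes in the cubical case.
Each new cell is identified affinely with the cell with unit edges.

\begin{proposition}\label{prop:phi}
Let $(P,\psi)$ be a $\nu$-filling of~$M$.
After refining~$P$, there is a degree one map $\varphi:N\to M$, smooth on each cell, which takes every segment of~$N$ to a path of length less than~$\nu$.
\end{proposition}

\begin{proof}
By compactness, $\psi(P)\subseteq U_{\nu-\varepsilon}(M)$ for some $\varepsilon>0$.
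Refine~$P$ so that the image of every edge has diameter less than~$\varepsilon$, and $\psi$ is $\frac{\nu}{3n}$-Lipschitz on each cell of~$\partial P$.

Define $f:P^1\cup\partial P\to M$ as follows.
On~$\partial P$, let $f=\psi$.
Send every other vertex~$v$ to a point of~$M$ closest to~$\psi(v)$.
Adjacent vertices then have images at distance less than~$2\nu$.
Send the edges not in~$\partial P$ to minimizing geodesics with constant speed.
By Proposition~\ref{prop:N}, the map $\varphi=f\circ\rho$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:A}]
Let $\nu>\FR(M)$ and apply Proposition~\ref{prop:phi} to a simplicial $\nu$-filling.
A cell of~$P$ has at most $\binom{n+2}{2}$ edges.
By Proposition~\ref{prop:theta}, each fiber of $\theta:N\to T$ consists of at most $(n+1)(n+2)$ segments.
Hence $\w(M)\leq(n+1)(n+2)\,\nu$.
Let $\nu$ tend to~$\FR(M)$ and use~\eqref{eq:FR}.
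\end{proof}

\section{Filling radius and continuous sweepouts}\label{sec:W'}

We now prove Theorem~\ref{theo:B}.
In view of Proposition~\ref{prop:h}, we need a filling whose stars have a bounded number of cells.
A cubical grid in Euclidean space has this property, so the only issue is to bound the multiplicities of a chain in such a grid.

\medskip

For a chain~$c$, let $\|c\|$ be the largest absolute value of its coefficients.
The elements of~$\Z_2$ are counted as $0$ and~$1$.

\begin{lemma}\label{lem:round}
Let $V\subseteq U$ be open subsets of~$\R^D$, and let $k<D$.
Every class in $H_k(U,V;G)$ is represented by a chain~$c'$ of a cubical grid with $\|c'\|\leq D-k$.
\end{lemma}

\begin{proof}
Since singular chains have compact support, the class is represented by a cellular chain~$c$ of a fine enough grid.
This settles the case $G=\Z_2$, so let $G=\Z$.

Let $X$ and~$Y$ be the unions of the closed $D$-cubes of the grid which meet the supports of $c$ and~$\partial c$, respectively.
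After subdividing the grid, we have $X\subseteq U$ and $Y\subseteq V$.
Fix an integer $L>2\|c\|$, rescale so that the grid has mesh~$L$, and subdivide it into unit cubes.

For $0\leq i<L$, let $c_i$ be the translate of~$c$ by $(i,\dots,i)$.
Translating continuously, we see that $c_i$ is homologous to~$c$ in~$(X,Y)$.
So
\[
c_i=c+\partial y_i+z_i
\]
for some integral chains of the unit grid, $y_i$ in~$X$ and $z_i$ in~$Y$.
A $k$-cube has $D-k\geq1$ constant coordinates, and they are congruent to~$i$ modulo~$L$ if the cube occurs in~$c_i$.
Thus no cube occurs in two of the~$c_i$.
Averaging over~$i$, we obtain rational chains with
\[
\bar c=c+\partial\bar y+\bar z,\qquad \|\bar c\|=\|c\|/L<\tfrac12.
\]

Round the coefficients of $\bar y$ and~$\bar z$ to nearest integers.
This gives integral chains $y$ in~$X$ and $z$ in~$Y$, and $c'=c+\partial y+z$ represents the same class as~$c$.
Since a $k$-cube is a face of $2(D-k)$ cubes of dimension~$k+1$,
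\[
\|c'\|\leq\|\bar c\|+\|\partial(y-\bar y)\|+\|z-\bar z\|<\tfrac12+(D-k)+\tfrac12.
\]
As $\|c'\|$ is an integer, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:bounded}
For every $\nu>\FR(M)$, there is a cubical $\nu$-filling of~$M$ in which each point lies in at most $(n+2)\,8^{n+1}$ cubes of dimension~$n+1$.
\end{proposition}

\begin{proof}
Take a simplicial $\nu$-filling $(P_0,\psi_0)$ and embed~$P_0$ linearly in~$\R^{2n+3}$.
Polyhedra are neighborhood retracts.
So $\psi_0$ extends to a map $U\to U_\nu(M)$ on an open set $U\supseteq P_0$, and its restriction to~$\partial P_0$ extends to a map from a neighborhood of~$\partial P_0$ to~$M$.
Approximate the latter by a smooth map~$g$ to~$M$, so closely that $g_*[\partial P_0]=[M]$ and $\|g-\psi_0\|_{L^\infty}<\nu$ near~$\partial P_0$.
Let $\chi$ be a cutoff function supported there and equal to~$1$ on an open neighborhood $V\subseteq U$ of~$\partial P_0$.
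Then $\psi=\chi g+(1-\chi)\psi_0$ maps $U$ to~$U_\nu(M)$, and maps~$V$ smoothly to~$M$.

By Lemma~\ref{lem:round}, the class of~$P_0$ in $H_{n+1}(U,V;G)$ is represented by a cubical chain~$c$ with $\|c\|\leq n+2$.
It satisfies $\psi_*[\partial c]=[M]$.
For each cube with coefficient~$m$ in~$c$, take $|m|$ disjoint copies, oriented by the sign of~$m$ if $G=\Z$.
Glue their facets in cancelling pairs until only those of~$\partial c$ remain.
The resulting complex~$P$ maps to~$U$, injectively on each cube, and we still write $\psi$ for the composite map $P\to U_\nu(M)$.

Only facets were glued.
Therefore each component of~$P$ is a pseudomanifold, and the cubes around an $(n-1)$-cell form a cycle or a path, so that the boundary does not branch.
A vertex of the grid lies in $2^{n+1}\binom{2n+3}{n+1}<8^{n+1}$ cubes of dimension~$n+1$.
Hence a point of~$P$ lies in at most $(n+2)(8^{n+1}-1)$ cubes.

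It remains to make~$P$ connected.
Discard the components without boundary and list the others.
Each has at least two boundary facets, since a single cube is not a cycle.
Join each component to the next by a new cube $[0,1]^n\times[0,1]$, whose two ends are glued to unused boundary facets, compatibly with the orientations.
As $M$ is connected, the maps $[0,1]^n\to M$ given by~$\psi$ on the two ends are smoothly homotopic.
Use such a homotopy to extend~$\psi$ over the new cube.
This cube is mapped into~$M$, so $\psi_*[\partial P]$ does not change.
Each point lies in at most two new cubes, which gives the stated bound.
\end{proof}

The next lemma allows us to pass from components in~$N$ to components in~$M$.

\begin{lemma}\label{lem:generic}
Let $n\geq3$ and let $\varphi:N\to M$ be smooth on each cell.
After a perturbation which is arbitrarily $C^1$-small on each cell, every fiber of~$h$ contains a set of at most two points outside of which $\varphi$ is injective.
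\end{lemma}

\begin{proof}
Embed $N$ in some~$\R^d$, linearly on each cell.
Embed $M$ smoothly in some~$\R^m$, and let $\pi$ be the projection of a tubular neighborhood onto~$M$.
Let $\mathcal P$ be a small open ball around~$0$ in the space of polynomial maps $\R^d\to\R^m$ of degree at most~$5$.
For $p\in\mathcal P$, put $\varphi_p=\pi\circ(\varphi+p)$.

If $\varphi_p$ does not have the stated property, then for some $k\in\{4,5,6\}$ there are $k$ distinct points in one fiber of~$h$ on which $\varphi_p$ takes at most $k-3$ values.
Sort the $k$-tuples of distinct points lying in a common fiber according to the open faces of~$N$ which contain their entries.
They form finitely many manifolds~$S$, each open in an affine space of dimension at most $(n-1)+k\leq n+5$.
On the other hand, the $k$-tuples in~$M^k$ with at most $k-3$ distinct entries form a finite union of submanifolds~$Z$ of codimension~$3n$.

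A polynomial of degree at most~$5$ can take any prescribed values at six distinct points.
Hence the map
\[
S\times\mathcal P\to M^k,\qquad (x_1,\dots,x_k,p)\mapsto(\varphi_p(x_1),\dots,\varphi_p(x_k))
\]
is a submersion.
Since $n+5<3n$, the preimage of~$Z$ is a manifold of dimension less than~$\dim\mathcal P$.
Its projection to~$\mathcal P$ has measure zero, so almost every~$p$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:B}]
Let $\nu>\FR(M)$.
Apply Proposition~\ref{prop:phi} to the filling given by Proposition~\ref{prop:bounded}.
By Proposition~\ref{prop:h}, the resulting map $\varphi:N\to M$ and the map~$h$ form a continuous sweepout of~$M$.

Refining multiplies the number of cubes around a point by at most~$2^{n+1}$.
Each cube contains $2^{n+1}(n+1)!$ top-dimensional simplices of~$K$, and each of these contains at most two $n$-cells of~$N$.
So the open star of a vertex of~$K$ meets at most
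\[
(n+2)\,8^{n+1}\cdot2^{n+1}\cdot2^{n+1}(n+1)!\cdot2=C_n
\]
$n$-cells of~$N$.
By Proposition~\ref{prop:h}, every component~$C$ of a fiber of~$h$ consists of at most~$C_n$ segments.
Thus
\begin{equation}\label{eq:final}
\length(\varphi_{|C})\leq C_n\,\nu,
\end{equation}
and $\w'(M)\leq C_n\,\nu$.

Now let $n\geq3$ and perturb~$\varphi$ as in Lemma~\ref{lem:generic}.
The degree is unchanged.
The space of segments of~$N$ is compact, so their images remain shorter than~$\nu$ and~\eqref{eq:final} still holds.
The image $\varphi(h^{-1}(u))$ is obtained from the graph $h^{-1}(u)$ by identifying at most two pairs of points.
Each of its components is therefore the image of at most three components of~$h^{-1}(u)$.
Hence $\w''(M)\leq3\,C_n\,\nu$.

Letting $\nu$ tend to~$\FR(M)$ and using~\eqref{eq:FR} completes the proof.
\end{proof}

\end{document}
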